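\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\dH}{\dot{\mathcal H}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\B}{\mathbb B}
\newcommand{\Pac}{P_{ac}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
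\DeclareMathOperator{\supp}{supp}

\title[Sharp criteria for Kato smoothing and Strichartz estimates]{Necessary and sufficient conditions for global Kato smoothing and Strichartz estimates with scaling-critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $L^2(\R^n)$, $n>2m$, where $V$ is real and lies in a scaling-critical class containing $L^{n/2m}$. We determine exactly when $e^{itH}\Pac(H)$ satisfies the sharp global Kato smoothing and endpoint Strichartz estimates. They hold if and only if every finite energy solution of $Hu=0$ satisfies $\|u\|_{L^2(|x|>R)}=O(R^{-m})$. Their inhomogeneous versions, and the uniform resolvent estimates of Kato--Yajima and Kenig--Ruiz--Sogge type, hold if and only if every such solution satisfies $|x|^mu\in L^2$. Embedded positive eigenvalues are never an obstruction, and for $n>6m$ all the estimates hold with no spectral assumption. This extends a theorem of Mizutani and Yao, who assumed that $|V|\lesssim\la x\ra^{-s}$ with $s>2m$, that $H$ has no positive eigenvalue, and that zero is a regular point.
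\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

Let $m\ge1$ be an integer and $n>2m$. We study the operator
\[
H=H_0+V(x),\qquad H_0=(-\Delta)^m,
\]
on $L^2(\R^n)$ under the standing assumption
\begin{equation}\label{V}
V\text{ is real-valued and belongs to the closure of $C_0^\infty(\R^n)$ in }L^{\frac n{2m},\infty}(\R^n).
\end{equation}
This class is invariant under the scaling of $H_0$. It contains every real $V\in L^{n/2m}$ and every bounded real $V$ with $V(x)=o(|x|^{-2m})$ at infinity. Such a potential is relatively form compact with respect to $H_0$. Thus $H$ is self-adjoint with form domain the Sobolev space $\cH^m$, and its essential spectrum is $[0,\infty)$. We write $\Pac$ for the projection onto its absolutely continuous subspace.

Mizutani and Yao \cite{MY} proved that $e^{itH}\Pac$ satisfies the same global smoothing and Strichartz estimates as $e^{itH_0}$ under three hypotheses: $|V(x)|\lesssim\la x\ra^{-s}$ for some $s>2m$, $H$ has no positive eigenvalue, and zero is neither an eigenvalue nor a resonance. Our purpose is to relax the first hypothesis to \eqref{V}, to remove the second, and to replace the third by a necessary and sufficient condition.

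The condition concerns the space of zero energy states
\[
\cN=\{u\in\dH^m(\R^n):(-\Delta)^mu+Vu=0\},
\]
which is finite-dimensional and consists of zero eigenfunctions and resonance functions. It has a weak and a strong form:
\begin{align}
\sup_{R\ge1}R^{2m}\int_{|x|>R}|u|^2dx&<\infty\quad\text{for every }u\in\cN,\tag{W}\label{W}\\
\int_{\R^n}|x|^{2m}|u|^2dx&<\infty\quad\text{for every }u\in\cN.\tag{S}\label{S}
\end{align}
Fix any $\epsilon>0$, write $|D|=\sqrt{-\Delta}$, and put
\[
G_\gamma=\begin{cases}|x|^{-m+\gamma}|D|^\gamma,& m-n/2<\gamma<m-1/2,\\
\la x\ra^{-1/2-\epsilon}|D|^{m-1/2},&\gamma=m-1/2.\end{cases}
\]
By Hardy's inequality each $G_\gamma$ is bounded from $\dH^m$ to $L^2$. Our first result is the following.

\begin{theorem}\label{thm1}
Let $n>2m$ and let $V$ satisfy \eqref{V}. The following statements are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{W} holds.
\item[(ii)] The global Kato smoothing estimate
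\begin{equation}\label{kato}
\|G_\gamma e^{itH}\Pac\psi_0\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}
\end{equation}
holds for every $m-n/2<\gamma\le m-1/2$, and moreover
\begin{equation}\label{morrey}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}\big||D|^{m-1/2}e^{itH}\Pac\psi_0\big|^2dxdt\lesssim\|\psi_0\|_{L^2}^2.
\end{equation}
\item[(iii)] The estimate \eqref{kato} holds for at least one $\gamma$ in this range.
\item[(iv)] For each $R>0$ one has $\|\one_{|x|\le R}\,e^{itH}\Pac\psi_0\|_{L^2_tL^2_x}\le C(R)\|\psi_0\|_{L^2}$.
\end{itemize}
When they hold, $1-\Pac$ has finite rank.
\end{theorem}

\begin{remark}We compare this with earlier work.
\begin{itemize}
\item Under the hypotheses of \cite[Theorem 1.1]{MY} one has $\cN=\{0\}$, because $\dH^m\subset\la x\ra^mL^2$. Hence that theorem is a special case of (i)$\Rightarrow$(ii). Estimates of the form \eqref{kato} go back to Kato \cite{Kato} and Kato--Yajima \cite{KY}. Potentials of Hardy type satisfying a repulsive condition, which need not satisfy \eqref{V}, are treated in \cite{MYH}.

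\item For $m=1$ the closest result is due to Goldberg \cite{Gol}. He proved homogeneous Strichartz estimates for $L^{n/2}$ potentials, which may even be complex and time-periodic, provided that there are no resonances and the eigenfunctions satisfy decay conditions of the type \eqref{S}. He also observed that these conditions are automatic for $n\ge7$ and real potentials of size $O(\la x\ra^{-2-\delta})$. The idea that well localized threshold eigenfunctions are harmless is therefore his. The class \eqref{V} was used for $m=1$ by Mizutani \cite{Miz}, whose global estimates assume that $[0,\infty)$ contains no eigenvalue or resonance. As far as we know, the sufficiency of the weaker condition \eqref{W}, and the necessity statements in the class \eqref{V}, are new even for $m=1$.

\item For $m\ge2$, dispersive estimates with scaling-critical potentials in dimensions $2m<n<4m$ are proved in \cite{EGG} under spectral assumptions. For $m=2$, Wu, Zhang and Zhou \cite{WZZ} obtained local decay with the weight $\la x\ra^{-\eta}$, $\eta>5/2$, and homogeneous Strichartz estimates, with no spectral assumption when $n\ge14$. Their potentials may be quasi-periodic in time and decay faster than $|x|^{-\max(20,12+n/2)}$. For time-independent potentials, Corollary \ref{cor} below gives the sharp weight for $n\ge12$ and decay faster than $|x|^{-4}$.

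\item For rapidly decaying potentials, the effect of zero energy states on time decay, and the role of the moments of $Vu$, are known from resolvent expansions; see \cite{JK,Jen,GG} for $m=1$ and \cite{FSWY} for $m\ge2$. Such expansions are not available under \eqref{V}, and we use none.
\end{itemize}
\end{remark}

We next consider the inhomogeneous problem. Set
\[
R(z)=(H-z)^{-1},\qquad\Gamma_HF(t)=\int_0^te^{i(t-s)H}F(s)\,ds.
\]

\begin{theorem}\label{thm2}
Let $n>2m$ and let $V$ satisfy \eqref{V}. Fix any $\gamma_1,\gamma_2\in(m-n/2,m-1/2]$. Then each of the following three estimates is equivalent to \eqref{S}:
\begin{gather}
\sup_{z\in\C\setminus\R}\|\Pac R(z)\|_{L^{\frac{2n}{n+2m}}\to L^{\frac{2n}{n-2m}}}<\infty,\label{KRS}\\
\sup_{z\in\C\setminus\R}\|G_{\gamma_1}\Pac R(z)G_{\gamma_2}^*\|_{L^2\to L^2}<\infty,\label{super}\\
\|G_{\gamma_1}\Pac\Gamma_HG_{\gamma_2}^*F\|_{L^2_tL^2_x}\lesssim\|F\|_{L^2_tL^2_x},\qquad F\in C_0^1(\R;L^2).\label{inhom}
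\end{gather}
\end{theorem}

To state the Strichartz estimates, call $(p,q)$ admissible if $2\le p\le\infty$ and $2/p+n/q=n/2$. Put $\Lambda_p=|D|^{2(m-1)/p}$, and let $L^{q,\sigma}$ denote the Lorentz spaces.

\begin{theorem}\label{thm3}
Let $n>2m$, let $V$ satisfy \eqref{V}, and let $(p_1,q_1)$, $(p_2,q_2)$ be admissible.
\begin{itemize}
\item[(i)] If \eqref{W} holds, then
\begin{equation}\label{str1}
\|\Lambda_{p_1}e^{itH}\Pac\psi_0\|_{L^{p_1}_tL^{q_1,2}_x}\lesssim\|\psi_0\|_{L^2}.
\end{equation}
\item[(ii)] If \eqref{S} holds, or if \eqref{W} holds and $(p_1,p_2)\ne(2,2)$, then for $F\in\cS(\R^{1+n})$
\begin{equation}\label{str2}
\|\Lambda_{p_1}\Pac\Gamma_HF\|_{L^{p_1}_tL^{q_1,2}_x}\lesssim\|\Lambda_{p_2}^{-1}F\|_{L^{p_2'}_tL^{q_2',2}_x}.
\end{equation}
\item[(iii)] The endpoint estimates
\begin{align}
\|e^{itH}\Pac\psi_0\|_{L^2_tL_x^{\frac{2n}{n-2m}}}&\lesssim\|\psi_0\|_{L^2},\label{end1}\\
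\|\Pac\Gamma_HF\|_{L^2_tL_x^{\frac{2n}{n-2m}}}&\lesssim\|F\|_{L^2_tL_x^{\frac{2n}{n+2m}}}\label{end2}
\end{align}
are equivalent to \eqref{W} and to \eqref{S}, respectively.
\end{itemize}
\end{theorem}

In high dimensions, and for the potentials of \cite{MY}, the two conditions can be made explicit.

\begin{corollary}\label{cor}
{\rm(i)} If $n>6m$, then \eqref{S} holds for every $V$ satisfying \eqref{V}. Hence so do all the estimates \eqref{kato}--\eqref{end2}.

{\rm(ii)} Let $n>2m$ and let $V$ be real with $|V(x)|\lesssim\la x\ra^{-s}$, $s>2m$. Then \eqref{W} holds if and only if
\begin{equation}\label{moments}
\int_{\R^n}x^\alpha V(x)u(x)\,dx=0\quad\text{for all }u\in\cN
\end{equation}
and all $|\alpha|<3m-n/2$. Condition \eqref{S} holds if and only if \eqref{moments} is true for all $|\alpha|\le3m-n/2$. Each of these moments converges absolutely once those of lower order vanish. In particular, \eqref{W} always holds if $n\ge6m$.
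\end{corollary}

\subsection{Further remarks}
\begin{itemize}
\item({\bf Positive eigenvalues}) For even $m$ there are potentials in $C_0^\infty$ which produce a positive eigenvalue \cite[Section 7]{FSWY}. For this reason the absence of such eigenvalues is a customary hypothesis in the higher-order theory; see for instance \cite{MY,CSWY}. The theorems above show that it is not needed for smoothing, Strichartz or uniform resolvent estimates.

\item({\bf The dimension $6m$ is sharp}) Let $u>0$ be smooth and equal to $|x|^{2m-n}$ for large $|x|$, and let $V=-H_0u/u$. Then $V\in C_0^\infty$ and $u\in\cN$. If $2m<n<6m$, then \eqref{W} fails, and so does every estimate in Theorem \ref{thm1}. If $n=6m$, then \eqref{W} holds by Corollary \ref{cor} while \eqref{S} fails. In this case $G_\gamma\Pac$ is $H$-smooth but not $H$-supersmooth in the sense of \cite{KY}, and \eqref{end1} is true while \eqref{end2} is false.

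\item({\bf Critical decay in dimension $6m$}) Take instead $u=|x|^{2m-n}\log|x|$ for large $|x|$. Then $V=O(|x|^{-2m}/\log|x|)$ belongs to $L^{n/2m}$, and \eqref{W} fails for $n=6m$. So the last assertion of Corollary \ref{cor} does not extend to the whole class \eqref{V}.

\item({\bf What is not treated}) We do not consider $n\le2m$ or non-integer $m$. Nor do we determine which non-endpoint Strichartz estimates survive when \eqref{W} fails.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{s2} collects the properties of $R_0(z)=(H_0-z)^{-1}$ that we need.

Section \ref{s3} proves the sufficiency parts of Theorems \ref{thm1} and \ref{thm2}. Near an eigenvalue $\lambda$ the operator $1+VR_0(z)$ has no uniformly bounded inverse. However, the eigenspace is a complement of the range of $1+VR_0(\lambda\pm i0)$, provided it lies in the function space on which this operator acts. We can then solve
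\[
f=(1+VR_0(z))g+e,\qquad e\in\Ker(H-\lambda),
\]
with uniform bounds, and obtain $\Pac R(z)f=\Pac R_0(z)g$. Conditions \eqref{W} and \eqref{S} say precisely that at $\lambda=0$ this can be done in $L^{\frac{2n}{n+2m},\infty}$ and in $L^{\frac{2n}{n+2m},2}$, respectively.

Section \ref{s4} deduces the Strichartz estimates by the method of Rodnianski and Schlag \cite{RS}.

Section \ref{s5} proves necessity, and then Corollary \ref{cor}. The main step is to show that local decay forces a discrete convolution inequality on the dyadic frequency pieces of each $u\in\cN$.

Section \ref{s6} contains the proofs of the free estimates and of an elliptic lemma.

\subsection{Notations}
\begin{itemize}
\item $\la x\ra=(1+|x|^2)^{1/2}$, $\C^\pm=\{\pm\Im z>0\}$, and $\la f,g\ra=\int f\bar g$, extended to dual pairs. $\B(\cdot,\cdot)$ denotes bounded operators. $\cS_0$ is the space of $\phi$ with $\hat\phi\in C_0^\infty(\R^n\setminus\{0\})$.
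\item $\cH^s$ and $\dH^s$ are the inhomogeneous and homogeneous $L^2$ Sobolev spaces. We put
\[
r_0=\tfrac{2n}{n+2m},\qquad X=L^{r_0,2},\qquad X^*=L^{r_0',2},\qquad v=|V|^{1/2}.
\]
The Sobolev and H\"older inequalities in Lorentz spaces give $\cH^m\subset\dH^m\subset X^*$, $X\subset\dH^{-m}\subset\cH^{-m}$ and $v\in\B(X^*,L^2)\cap\B(L^2,X)$.
\item $r_*=2(n+1)/(n+3)$, so that $1<r_0<r_*<2$. We fix an interval $J=\{r:|1/r-1/r_0|<\delta_0\}\subset(1,r_*)$, and for $r\in J$ we define
\[
\frac1{r^\sharp}=\frac1r-\frac{2m}n,\qquad\kappa(r)=\frac nm\Big(\frac1{r_0}-\frac1r\Big)<1.
\]
Note that $J':=\{r':r\in J\}=\{r^\sharp:r\in J\}$.
\item $\cY$ is the family of spaces $Y=L^{r,\sigma}$ with $r\in J$ and $\sigma\in\{2,\infty\}$, and $Y^\sharp=L^{r^\sharp,\sigma}$. One has $\|V\|_{Y^\sharp\to Y}\lesssim\|V\|_{L^{n/2m,\infty}}$.
\item $E(\cdot)$ is the spectral measure of $H$, $P_\lambda=E(\{\lambda\})$, and $P_{pp}=\sum_\lambda P_\lambda$. Bounded functions of $H$ act boundedly on $\cH^{\pm m}$. For $z\notin\R$, resolvent identities are understood in $\B(\cH^{-m},\cH^m)$. Homogeneous estimates are proved for $\psi_0\in\cH^m$ and extended by density.
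\end{itemize}

\section{Free resolvent estimates for $H_0=(-\Delta)^m$}\label{s2}

\subsection{Uniform bounds and boundary values}
Put $L_R=R^{-1/2}\one_{|x|\le R}|D|^{m-1/2}$ for $R>0$. If $\hat g\in L^2_{\rm loc}(\R^n\setminus\{0\})$, let
\[
\rho_g(t)=\frac1{2m}t^{\frac1{2m}-1}\int_{|\xi|=t^{1/2m}}|\hat g|^2d\sigma,\qquad\text{so that}\quad\|\varphi(H_0)g\|_{L^2}^2=\int_0^\infty|\varphi(t)|^2\rho_g(t)\,dt.
\]
The next theorem consists of known estimates, arranged in the form we need (compare \cite[Section 2]{MY}). It is derived in Section \ref{s6}.

\begin{theorem}\label{free}
Let $r\in J$, $q\in J'$ and $\sigma\in\{2,\infty\}$.
\begin{itemize}
\item[(i)] If $q\le r^\sharp$, then $\|R_0(z)\|_{L^{r,\sigma}\to L^{q,\sigma}}\lesssim|z|^{\frac n{2m}(\frac1r-\frac1q)-1}$ for $z\notin[0,\infty)$. In particular, $R_0(z)$ is uniformly bounded from $Y$ to $Y^\sharp$ for each $Y\in\cY$.
\item[(ii)] Let each of $A,\tilde A$ be one of the operators $G_\gamma$, $L_R$. Then, uniformly in $R>0$ and $z\notin[0,\infty)$,
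\[
\|AR_0(z)\|_{X\to L^2}+\|R_0(z)A^*\|_{L^2\to X^*}+\|AR_0(z)\tilde A^*\|_{L^2\to L^2}\lesssim1.
\]
\item[(iii)] One has $\rho_g(t)\lesssim t^{-\kappa(r)}\|g\|_{L^{r,\infty}}^2$. In particular,
\begin{equation}\label{freeIm}
|\Im z|\,\|R_0(z)g\|_{L^2}^2\lesssim\|g\|_{L^{r_0,\infty}}^2\lesssim\|g\|_X^2.
\end{equation}
\item[(iv)] For $\phi\in\cS$, the map $z\mapsto R_0(z)\phi\in L^{q,1}$ extends continuously from $\C^\pm$ to $\overline{\C^\pm}$. Its value at $0$ is $H_0^{-1}\phi$.
\end{itemize}
\end{theorem}

By (i), (iv) and density, the limits $R_0^\pm(\lambda)=R_0(\lambda\pm i0)$ exist strongly in $\B(L^{r,2},L^{r^\sharp,2})$ for all $\lambda\in\R$ and $r\in J$. By interpolation they are uniformly bounded from $Y$ to $Y^\sharp$ for each $Y\in\cY$. Also,
\begin{equation}\label{dual}
\la R_0^\pm(\lambda)g,h\ra=\la g,R_0^\mp(\lambda)h\ra
\end{equation}
if $g,h\in X$, or if $g$ lies in one space of $\cY$ and $h$ lies in all of them.

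\subsection{The compactness of $VR_0(z)$}

\begin{theorem}\label{compact}
Let $Y,\tilde Y\in\cY$.
\begin{itemize}
\item[(i)] The map $z\mapsto VR_0(z)\in\B(Y)$ is norm continuous on $\overline{\C^\pm}$, has compact values, and tends to zero as $|z|\to\infty$.
\item[(ii)] If $z\in\overline{\C^\pm}$, $g\in Y$ and $(1+VR_0(z))g\in\tilde Y$, then $g\in\tilde Y$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $\|VR_0(z)\|_{Y\to Y}\lesssim\|V\|_{L^{n/2m,\infty}}$, we may assume $V\in C_0^\infty$. The decay then follows from Theorem \ref{free}(i) with $q<r^\sharp$.

Let $\chi\in C_0^\infty$ equal $1$ on the unit ball, and let $|z|\le L^{2m}/2$. The kernel of $(1-\chi(D/L))R_0(z)$ has $L^1$ norm $O(L^{-2m})$ by scaling. It therefore suffices to treat $V\chi(D/L)R_0(z)$ for fixed $L$. This operator is $f\mapsto V(k_z*f)$, where $z\mapsto k_z\in L^{r',1}$ is continuous by Theorem \ref{free}(iv). The inequality
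\[
\|V(k*f)\|_Y\lesssim\|V\|_Y\|k\|_{L^{r',1}}\|f\|_Y
\]
gives the continuity. It also reduces compactness to the case $k\in C_0^\infty$, where the Arzel\`a--Ascoli theorem applies.

(ii) Write $V=V_1+V_2$, where $V_1\in C_0^\infty$ and $V_2R_0(z)$ has norm at most $1/2$ on both $Y$ and $\tilde Y$. Since $V_1R_0(z)g\in L^1\cap L^2$, we have $(1+V_2R_0(z))g\in Y\cap\tilde Y$. The Neumann series which recovers $g$ converges in both spaces.
\end{proof}

\section{Kato smoothing estimates of $e^{itH}$}\label{s3}

\subsection{The spectrum of $H_0+V$}
For $\lambda\in\R$ set
\[
\cN_\lambda=\{u\in X^*:u=-R_0^+(\lambda)Vu\}.
\]
Since $H_0:\dH^m\to\dH^{-m}$ is an isomorphism and $VX^*\subset\dH^{-m}$, we have $\cN_0=\cN$. Moreover $\Ker H=\cN\cap L^2$.

The next lemma belongs to the Agmon--Kato--Kuroda theory. Versions of it can be found in \cite{Agm}, \cite[Chapter XIV]{Hor} and \cite{IS}; see also \cite{SXXY} for higher-order operators. We give a proof for the class \eqref{V}.

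\begin{lemma}\label{fredholm}
Let $\lambda\in\R$ and $Y\in\cY$.
\begin{itemize}
\item[(i)] The space $\cN_\lambda$ is finite-dimensional and does not change if $R_0^+$ is replaced by $R_0^-$. Its elements satisfy $Vu\in Y$ and $u\in L^{q,1}$ for all $q\in J'$. Furthermore,
\begin{equation}\label{range}
(1+VR_0^\pm(\lambda))Y=\{f\in Y:\la f,u\ra=0\text{ for all }u\in\cN_\lambda\}.
\end{equation}
\item[(ii)] If $\lambda\ne0$, then $\cN_\lambda=\Ker(H-\lambda)$, and $\la x\ra^Nu\in L^2$ for all $u\in\cN_\lambda$ and all $N$. In particular $\cN_\lambda\subset Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The form $Q(f,h)=\frac1{2i}\la(R_0^+(\lambda)-R_0^-(\lambda))f,h\ra$ on $X$ is nonnegative. Suppose that $u\in X^*$ and $u=-R_0^\pm(\lambda)g$ for one of the signs, where $g=Vu$. Then $Q(g,g)=\mp\Im\int V|u|^2=0$. By the Cauchy--Schwarz inequality $Q(g,\cdot)=0$, so $R_0^+(\lambda)g=R_0^-(\lambda)g$. Thus the sign is immaterial.

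The map $u\mapsto-Vu$ is a bijection from $\cN_\lambda$ onto the kernel of $1+VR_0^\pm(\lambda)$ in $X$, with inverse $R_0^\pm(\lambda)$. By Theorem \ref{compact}, this kernel is finite-dimensional and is the same in every space of $\cY$. This gives the stated integrability, because $J'$ is open.

By the Fredholm alternative, the left side of \eqref{range} has codimension $\dim\cN_\lambda$, and so does the right side. The former is contained in the latter, since \eqref{dual} gives
\[
\la(1+VR_0^\pm(\lambda))g,u\ra=\la g,u+R_0^\mp(\lambda)Vu\ra=0.
\]

(ii) Let $u\in\cN_\lambda$ and $b(R)=\|\one_{|x|>R}u\|_{X^*}$. We claim that for $R\ge1$ and every $N$,
\begin{equation}\label{tail}
b(R)\le C\|\one_{|x|>R/4}V\|_{L^{n/2m,\infty}}\,b(R/4)+C_NR^{-N}.
\end{equation}
If $\lambda>0$, choose a partition $1=\chi_0+\chi_1+\dots+\chi_M$ as follows. The function $\chi_0$ vanishes near the sphere $|\xi|^{2m}=\lambda$. For $l\ge1$ we have $\chi_l\in C_0^\infty(\R^n\setminus\{0\})$, and $|\xi/|\xi|-\omega_l|\le1/4$ on $\supp\chi_l$ for some unit vector $\omega_l$. If $\lambda<0$, take only $\chi_0=1$. Let $k_l^\pm$ be the convolution kernel of $\chi_l(D)R_0^\pm(\lambda)$.

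The kernel $k_0^\pm$ comes from a smooth symbol of order $-2m$, so it decays rapidly away from the origin. For $l\ge1$,
\[
k_l^\pm(x)=\frac{\pm i}{(2\pi)^n}\int_0^\infty\!\!\int e^{ix\cdot\xi\mp it(|\xi|^{2m}-\lambda)}\chi_l(\xi)\,d\xi\,dt.
\]
If $\pm x\cdot\omega_l\le|x|/3$, then $\pm x\cdot\xi/|\xi|\le7|x|/12$ on $\supp\chi_l$. The $\xi$-gradient of the phase then has size $\gtrsim|x|+t$. Integration by parts gives $|k_l^\pm(x)|\le C_N\la x\ra^{-N}$ for such $x$.

Split $Vu=g_1+g_2$ with $g_1=\one_{|y|\le R/4}Vu$. For \emph{either} sign,
\[
\chi_l(D)u=-k_l^\pm*g_1-\chi_l(D)R_0^\pm(\lambda)g_2.
\]
The $X^*$ norm of the last term is bounded by the first term on the right of \eqref{tail}. For $l\ge1$, use the sign $\pm$ on the set $\{|x|>R,\ \pm x\cdot\omega_l\le0\}$. There $\pm(x-y)\cdot\omega_l\le|y|\le|x-y|/3$ for $|y|\le R/4$. Hence $|k_l^\pm*g_1(x)|\le C_N|x|^{-N}\|g_1\|_{L^1}$ on this set, and the same bound holds for $l=0$ and all $|x|>R$. As $\|g_1\|_{L^1}\lesssim R^n$, summation over $l$ proves \eqref{tail}.

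By \eqref{V}, the coefficient of $b(R/4)$ tends to zero as $R\to\infty$. So for large $R$,
\[
R^Nb(R)\le\tfrac12(R/4)^Nb(R/4)+C_N,
\]
and $R^Nb(R)$ is bounded. Thus $\la x\ra^Nu\in L^2$ for all $N$. Since $H_0u=\lambda u-Vu\in\cH^{-m}$, we get $u\in\cH^m$ and $Hu=\lambda u$.

Conversely, if $Hu=\lambda u$, then $u=-R_0(\lambda+i\eps)Vu-i\eps R_0(\lambda+i\eps)u$. The last term tends to zero in $L^2$ as $\eps\downarrow0$, because $H_0$ has no eigenvalue. Hence $u\in\cN_\lambda$.
\end{proof}

For zero energy states, three ways of measuring decay coincide. For $j,k\in\Z$ and $u\in\dH^m$ let
\begin{equation}\label{dyadic}
\Omega_j=\{2^j<|x|<2^{j+1}\},\quad\lambda_k=2^{-2mk},\quad I_k=(\lambda_{k+1},\lambda_k],\quad u_k=\one_{I_k}(H_0)u.
\end{equation}
Thus $u_k$ has frequency about $2^{-k}$, and $\|u_k\|_{L^2}\lesssim2^{mk}\|u\|_{\dH^m}$.

\begin{lemma}\label{equiv}
Let $u\in\cN$, $0<s\le m$, $1/r=1/2+s/n$ and $\sigma\in\{2,\infty\}$. The following are equivalent:
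\[
{\rm(a)}\ \big(2^{js}\|u\|_{L^2(\Omega_j)}\big)_{j\ge0}\in\ell^\sigma;\qquad{\rm(b)}\ u\in L^{r,\sigma};\qquad{\rm(c)}\ \big(2^{ks}\|u_k\|_{L^2}\big)_{k\ge0}\in\ell^\sigma.
\]
In particular, \eqref{W} means $\cN\subset L^{r_0,\infty}$, and \eqref{S} means $\cN\subset X$.
\end{lemma}

The proof is an interior elliptic estimate and is postponed to Section \ref{s6}.

We come to the main tool of the paper. A space of functions $\cE$ is said to \emph{separate} $\cN_\lambda$ if no nonzero $u\in\cN_\lambda$ is orthogonal to $\cE$. The lemma below is related to the device of adding the eigenprojection to $H$ \cite{AHS}, and to the nondegeneracy condition (C3) of \cite{Gol}. It requires no differentiability of $R_0(z)$ in $z$.

\begin{lemma}\label{key}
Let $\lambda\in\R$ and $Y\in\cY$. Let $\cE\subset Y\cap L^2$ be a finite-dimensional space which separates $\cN_\lambda$. There are $\delta,C>0$ such that for all $z\notin\R$ with $|z-\lambda|<\delta$, and all $f\in Y\cap L^2$, one can find $g\in Y\cap\cH^{-m}$ and $e\in\cE$ with
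\begin{equation}\label{keyeq}
R(z)f=R_0(z)g+R(z)e,\qquad\|g\|_Y+\|e\|_Y\le C\|f\|_Y.
\end{equation}
If $\cN_\lambda\subset Y$, one may take $\cE=\cN_\lambda$, and then
\begin{equation}\label{keyeq2}
(1-P_\lambda)R(z)f=(1-P_\lambda)R_0(z)g.
\end{equation}
\end{lemma}

\begin{proof}
Fix one of the two closed half-planes and define
\[
T(z):Y\oplus\cE\to Y,\qquad T(z)(g,e)=(1+VR_0(z))g+e.
\]
By \eqref{range} and the separation hypothesis, $T(\lambda)$ is onto. Its kernel is finite-dimensional, so it has a bounded right inverse $K$. By Theorem \ref{compact}(i), $\|T(z)K-1\|\le1/2$ for $z$ near $\lambda$. Put $(g,e)=K(T(z)K)^{-1}f$. This pair satisfies the bound in \eqref{keyeq} and $(1+VR_0(z))g=f-e$.

Write $Y=L^{r,\sigma}$ and pick $r_1\in J$ with $r_1>\max(r,r_0)$. Then $f-e\in Y\cap L^2\subset L^{r_1,2}$. Theorem \ref{compact}(ii) shows that $g\in L^{r_1,2}\subset\cH^{-m}$. Therefore $R_0(z)g\in\cH^m$ and $(H-z)R_0(z)g=f-e$, which is \eqref{keyeq}.

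If $\cN_\lambda\subset Y$, then $\cN_\lambda\subset Y\cap X^*\subset L^2$. So $\cN_\lambda=\Ker(H-\lambda)$, and this space separates itself. Finally $(1-P_\lambda)R(z)e=0$ for $e\in\cN_\lambda$.
\end{proof}

For large $|z|$ no correction is needed. By Theorem \ref{compact}(i) there is $M_0$ such that
\begin{equation}\label{high}
R(z)f=R_0(z)g,\quad\|g\|_X\le2\|f\|_X\qquad(f\in X,\ z\notin\R,\ |z|\ge M_0),
\end{equation}
where $g=(1+VR_0(z))^{-1}f$.

\begin{lemma}\label{spectrum}
{\rm(i)} $H$ has no singular continuous spectrum. Its eigenvalues have finite multiplicity, form a bounded set, and can accumulate only at $0$.

{\rm(ii)} Suppose that $\cN\subset Y=L^{r,\sigma}\in\cY$ with $r\ge r_0$. Then $P_{pp}$ has finite rank, and for small $z\notin\R$,
\begin{equation}\label{low}
\|(1-P_0)R(z)f\|_{L^2}^2\lesssim\|f\|_Y^2\int_0^\infty\frac{t^{-\kappa(r)}}{|t-z|^2}\,dt,\qquad f\in Y\cap L^2.
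\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\lambda\ne0$ and $f\in X\cap L^2$. By Lemma \ref{fredholm}(ii), \eqref{keyeq2} and \eqref{freeIm}, the quantity $|\Im z|\|R(z)(1-P_\lambda)f\|_{L^2}^2$ is bounded for $|z-\lambda|<\delta$. Up to a factor $\pi$, it is the Poisson integral of the spectral measure of $(1-P_\lambda)f$. That measure is therefore absolutely continuous on $(\lambda-\delta,\lambda+\delta)$. Since $\delta$ is independent of $f$ and $X\cap L^2$ is dense, the singular spectrum in this interval is contained in $\{\lambda\}$. Likewise \eqref{high} excludes singular spectrum outside $[-M_0,M_0]$. Multiplicities are finite by Lemma \ref{fredholm}.

(ii) The bound \eqref{low} follows from \eqref{keyeq2} at $\lambda=0$ and Theorem \ref{free}(iii). Take $z=\mu+i\eps$ with $\mu\ne0$ small, multiply by $\eps^2$, and let $\eps\downarrow0$. This gives $P_\mu f=0$. Hence eigenvalues do not accumulate at $0$ either.
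\end{proof}

\subsection{Uniform resolvent estimates and Kato smoothing estimates}
The central estimate is
\begin{equation}\label{central}
|\Im z|\,\|\Pac R(z)f\|_{L^2}^2\lesssim\|f\|_X^2,\qquad f\in X,\quad z\in\C\setminus\R.
\end{equation}

\begin{theorem}\label{resolvent}
Let each of $A,\tilde A$ be one of the operators $G_\gamma$, $L_R$, $v$. The following bounds are uniform in $R$.
\begin{itemize}
\item[(i)] For every $\delta>0$, \eqref{central} holds in the region $|z|\ge\delta$.
\item[(ii)] Under \eqref{W}, the estimate \eqref{central} holds for all $z\notin\R$, and
\begin{equation}\label{Asmooth}
\sup_{z\notin\R}|\Im z|\,\|\Pac R(z)A^*\|_{L^2\to L^2}^2<\infty.
\end{equation}
\item[(iii)] Under \eqref{S}, $\Pac$ is bounded on $X$ and on $X^*$, and
\begin{equation}\label{Asuper}
\sup_{z\notin\R}\Big(\|\Pac R(z)\|_{X\to X^*}+\|A\Pac R(z)\tilde A^*\|_{L^2\to L^2}\Big)<\infty.
\end{equation}
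\end{itemize}
\end{theorem}

\begin{proof}
By density we may take $f\in X\cap L^2$. Note that Theorem \ref{free}(ii) remains true when $A$ or $\tilde A$ is $v$, since $v\in\B(X^*,L^2)$.

(i) Near each real $\lambda\ne0$ and near infinity, \eqref{keyeq2} and \eqref{high} give
\begin{equation}\label{rep}
\Pac R(z)f=\Pac R_0(z)g,\qquad\|g\|_X\lesssim\|f\|_X.
\end{equation}
There \eqref{central} follows from \eqref{freeIm}. Finitely many such neighborhoods cover $\{|z|\ge\delta\}$ up to a compact subset of $\C\setminus\R$. On that subset $R(z)$ is bounded in $\B(\cH^{-m},\cH^m)$.

(ii) By Lemma \ref{equiv}, \eqref{low} holds with $Y=L^{r_0,\infty}$ and $\kappa(r_0)=0$. This gives \eqref{central} near $z=0$. Next, for $h\in L^2$,
\begin{equation}\label{second}
\Pac R(z)A^*h=\Pac R_0(z)A^*h-\Pac R(z)VR_0(z)A^*h.
\end{equation}
By Theorem \ref{free}(ii),
\[
|\Im z|\|R_0(z)A^*h\|_{L^2}^2=|\Im\la AR_0(z)A^*h,h\ra|\lesssim\|h\|_{L^2}^2,\qquad\|VR_0(z)A^*h\|_X\lesssim\|h\|_{L^2}.
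\]
Together with \eqref{central}, this proves \eqref{Asmooth}.

(iii) By Lemmas \ref{fredholm}, \ref{equiv} and \ref{spectrum}, $1-\Pac=\sum_{l=1}^N\la\cdot,\psi_l\ra\psi_l$ with $\psi_l\in X\cap\cH^m$. So $\Pac$ is bounded on $X$ and $X^*$, and $(1-\Pac)\tilde A^*\in\B(L^2,X)$. Since $\cN\subset X$, the representation \eqref{rep} is now valid near $0$ as well. Theorem \ref{free}(i) and the covering argument above give the $X\to X^*$ bound. By \eqref{second}, $\Pac R(z)\tilde A^*$ is then uniformly bounded from $L^2$ to $X^*$. Finally,
\[
A\Pac R(z)\tilde A^*=AR_0(z)\tilde A^*-AR_0(z)\big[(1-\Pac)\tilde A^*+V\Pac R(z)\tilde A^*\big].
\]
The bracket is uniformly bounded from $L^2$ to $X$, so Theorem \ref{free}(ii) applies.
\end{proof}

We use Kato's theorem \cite[Theorem 5.1]{Kato} in the following form.

\begin{lemma}[Kato]\label{Katolemma}
Let $K$ be self-adjoint on a Hilbert space, and let $T$ be a bounded operator into another Hilbert space. The four quantities
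\begin{gather*}
\sup_{\|f\|=1}\int_\R\|Te^{itK}f\|^2dt,\qquad\sup_{\|f\|=1,\ \eps\ne0}\int_\R\|T(K-\lambda-i\eps)^{-1}f\|^2d\lambda,\\
\sup_{z\notin\R}|\Im z|\|(K-z)^{-1}T^*\|^2,\qquad\sup_{I}|I|^{-1}\|\one_I(K)T^*\|^2,
\end{gather*}
where $I$ runs over bounded intervals, are comparable with absolute constants.
\end{lemma}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm1} and \ref{thm2}]
Assume \eqref{W}. Apply Lemma \ref{Katolemma} and \eqref{Asmooth} to the bounded operator $T=A\Pac E([-L,L])$, and let $L\to\infty$. We obtain
\begin{equation}\label{timeA}
\|Ae^{itH}\Pac\psi_0\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2},\qquad A\in\{G_\gamma,L_R,v\}.
\end{equation}
This contains \eqref{kato} and \eqref{morrey}. The rank of $1-\Pac$ is finite by Lemma \ref{spectrum}. Clearly (ii) of Theorem \ref{thm1} implies (iii), and the case $\gamma=0$ implies (iv).

Assume \eqref{S}. Since $L^{r_0}\subset X$ and $X^*\subset L^{r_0'}$, \eqref{Asuper} contains \eqref{KRS} and \eqref{super}. For \eqref{inhom} we use the Plancherel argument of \cite{Kato,DA}. If $F\in C_0^1(\R;L^2)$, then $\Gamma_H\tilde A^*F$ is bounded and continuous with values in $\cH^m$, by an integration by parts in time. For $\eps>0$, the time Fourier transform of $\one_{t>0}e^{-\eps t}A\Pac\Gamma_H\tilde A^*F$ equals $iA\Pac R(\tau-i\eps)\tilde A^*$ applied to that of $\one_{t>0}e^{-\eps t}F$. Use \eqref{Asuper}, let $\eps\downarrow0$, and argue likewise for $t<0$. This gives
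\begin{equation}\label{timeAA}
\|A\Pac\Gamma_H\tilde A^*F\|_{L^2_tL^2_x}\lesssim\|F\|_{L^2_tL^2_x},\qquad A,\tilde A\in\{G_\gamma,L_R,v\}.
\end{equation}
A cutoff in time extends \eqref{timeAA} to all $F\in C^1(\R;L^2)$.
\end{proof}

\section{Strichartz estimates of $e^{itH}$}\label{s4}

We follow the perturbation scheme of \cite{RS}, in the endpoint form of \cite{BM} and \cite[Section 4]{MY}. Write $\Gamma_0=\Gamma_{H_0}$ and, for admissible $(p,q)$,
\[
\|u\|_{S_p}=\|\Lambda_pu\|_{L^p_tL^{q,2}_x},\qquad\|F\|_{S_p'}=\|\Lambda_p^{-1}F\|_{L^{p'}_tL^{q',2}_x}.
\]
Sobolev's inequality gives
\begin{equation}\label{sob}
\|u\|_{L^2_tX^*}\lesssim\|u\|_{S_2},\qquad\|F\|_{S_2'}\lesssim\|F\|_{L^2_tX}.
\end{equation}

\begin{lemma}\label{freestr}
For $2\le p_1,p_2\le\infty$ one has $\|e^{itH_0}\psi_0\|_{S_{p_1}}\lesssim\|\psi_0\|_{L^2}$ and $\|\Gamma_0F\|_{S_{p_1}}\lesssim\|F\|_{S_{p_2}'}$.
\end{lemma}

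\begin{proof}
This is standard; compare \cite[Appendix A]{MYH}. The Hessian of $|\xi|^{2m}$ is nondegenerate for $\xi\ne0$. Hence for $\chi\in C_0^\infty(\R^n\setminus\{0\})$, stationary phase and scaling give
\begin{equation}\label{disp}
\|e^{itH_0}\chi(2^{-k}D)\|_{L^1\to L^\infty}\lesssim2^{kn}\la2^{2mk}t\ra^{-n/2}.
\end{equation}
The Keel--Tao theorem in its real interpolation form \cite[Theorem 10.1]{KT} yields both estimates at frequency $1$, and scaling yields them for each Littlewood--Paley piece $\Delta_k$. To sum the pieces, use the inequality $\|u\|_{L^{q,2}}^2\lesssim\sum_k\|\Delta_ku\|_{L^{q,2}}^2$ for $2\le q<\infty$, its dual, and Minkowski's inequality in time.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm3}]
Assume \eqref{W} and let $\psi=e^{itH}\Pac\psi_0$. Then $\psi=e^{itH_0}\Pac\psi_0+i\Gamma_0V\psi$. By \eqref{sob} and \eqref{timeA},
\[
\|V\psi\|_{S_2'}\lesssim\|v\psi\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}.
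\]
Lemma \ref{freestr} now gives \eqref{str1}. If $(p_1,p_2)\ne(2,2)$, then $p_2'<p_1$. In this case \eqref{str2} follows from \eqref{str1}, its dual, and the Christ--Kiselev lemma \cite{CK}. One first inserts $E([-L,L])$, which makes the kernel bounded and continuous, and then lets $L\to\infty$.

Assume \eqref{S}. Each eigenfunction $\psi_l$ lies in $X\cap\cH^m$. For admissible $(p,q)$, Sobolev's inequality gives
\[
\|\Lambda_p\psi_l\|_{L^{q,2}}\lesssim\|\psi_l\|_{\dH^{2m/p}}<\infty,\qquad\|\Lambda_p^{-1}\psi_l\|_{L^{q',2}}\lesssim\|\psi_l\|_{L^{r,2}}<\infty,
\]
where $1/r=1/2+2m/(np)\in[1/2,1/r_0]$. Hence $\Pac$ is bounded on $S_p'$. The function $w=\Pac\Gamma_HF$ satisfies the two Duhamel formulas
\[
w=\Pac\Gamma_0F+i\Pac\Gamma_HV\Gamma_0F,\qquad w=\Gamma_0\Pac F+i\Gamma_0Vw.
\]
By the first formula, the boundedness of $\Pac$ on $X^*$, and \eqref{timeAA} with $A=\tilde A=v$,
\[
\|vw\|_{L^2_tL^2_x}\lesssim\|\Gamma_0F\|_{L^2_tX^*}\lesssim\|F\|_{S_{p_2}'}.
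\]
By the second formula, $\|w\|_{S_{p_1}}\lesssim\|\Pac F\|_{S_{p_2}'}+\|vw\|_{L^2_tL^2_x}\lesssim\|F\|_{S_{p_2}'}$. This is \eqref{str2}.

Finally, \eqref{end1} and \eqref{end2} follow from \eqref{str1}, \eqref{str2} and \eqref{sob}.
\end{proof}

\section{The conditions at zero energy}\label{s5}

\subsection{Necessity}
All the converse statements follow from the next theorem.

\begin{theorem}\label{necessity}
Let $\cT\subset X\cap L^2$ be a linear space which separates $\cN$.
\begin{itemize}
\item[(i)] If $\sup_{z\notin\R}|\Im z|\|\Pac R(z)\phi\|_{L^2}^2<\infty$ for each $\phi\in\cT$, then \eqref{W} holds.
\item[(ii)] If $\sup_{z\notin\R}|\la\Pac R(z)\phi,\phi\ra|<\infty$ for each $\phi\in\cT$, then \eqref{S} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Assume the hypothesis of (i). Choose a finite-dimensional $\cE\subset\cT$ which separates $\cN$, and apply $\Pac$ to \eqref{keyeq} with $Y=X$ and $\lambda=0$. By \eqref{freeIm}, and the hypothesis applied to a basis of $\cE$, the estimate \eqref{central} holds near $z=0$. By Theorem \ref{resolvent}(i) it holds for all $z\notin\R$.

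Fix $u\in\cN$ and put $a_k=\|u_k\|_{L^2}$, in the notation \eqref{dyadic}. By Lemma \ref{equiv}, we must show that $a_k\lesssim2^{-mk}$ for $k\ge0$. At this stage we know neither that $u\in L^2$ nor that $H$ has finitely many eigenvalues. Steps 1 and 2 establish both facts.

\smallskip
{\it Step 1.} We show that there is a bounded sequence $\eta_j\ge0$, with $\eta_j\to0$ as $j\to+\infty$, such that
\begin{equation}\label{conv}
a_k\le C\sum_{j\in\Z}\eta_j2^{-m|j-k|}a_j,\qquad k\in\Z.
\end{equation}
Let $g=Vu=-H_0u\in X$. For $z=\lambda+i\eps$ with $\lambda,\eps>0$, set
\[
f_z=(1+VR_0(z))g=-zVR_0(z)u.
\]
Then $f_z$ is bounded in $X$ and $R_0(z)g=R(z)f_z$. By \eqref{central},
\[
\eps\|R_0(z)g\|_{L^2}^2\le C\|f_z\|_X^2+\eps\|P_{pp}R(z)f_z\|_{L^2}^2.
\]
If $\lambda$ is not an eigenvalue, it has positive distance from the point spectrum by Lemma \ref{spectrum}(i). The last term then tends to zero as $\eps\downarrow0$. The left side tends to $\pi\rho_g(\lambda)=\pi\lambda^2\rho_u(\lambda)$ for almost every $\lambda$. Hence
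\[
\rho_u(\lambda)\lesssim\liminf_{\eps\downarrow0}\|vR_0(\lambda+i\eps)u\|_{L^2}^2\quad\text{for a.e. }\lambda>0.
\]
Integrate over $I_k$. Since $u=\sum_ju_j$ in $\dH^m$, the inequalities of Fatou and Minkowski give
\begin{equation}\label{Mjk}
a_k\lesssim\sum_jM_{jk},\qquad M_{jk}=\sup_{\eps>0}\Big(\int_{I_k}\|vR_0(\lambda+i\eps)u_j\|_{L^2}^2\,d\lambda\Big)^{1/2}.
\end{equation}

Define $\eta_j^2=\sup_{\|h\|_{L^2}=1}\|\rho_{vh}\|_{L^\infty(I_j)}$. By Theorem \ref{free}(iii), $\eta_j\lesssim\|v\|_{L^{n/m,\infty}}$. By \eqref{V} we can write $v=v_1+v_2$, with $v_1$ bounded and compactly supported and $v_2$ arbitrarily small in $L^{n/m,\infty}$. Since $\rho_{v_1h}(t)\lesssim t^{n/2m-1}\|v_1h\|_{L^1}^2$, it follows that $\eta_j\to0$ as $j\to+\infty$.

The operator $T_j=v\one_{I_j}(H_0)$ satisfies $\|\one_I(H_0)T_j^*\|^2\le\eta_j^2|I\cap I_j|$ for every interval $I$. Lemma \ref{Katolemma} therefore gives $M_{jk}\lesssim\eta_ja_j$, which we use for $|j-k|\le1$. If $|j-k|\ge2$, then $I_j$ and $I_k$ are at distance $\gtrsim\max(\lambda_j,\lambda_k)$. As $\|T_j\|\le\eta_j\lambda_j^{1/2}$, we get
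\[
M_{jk}\lesssim\frac{\lambda_k^{1/2}\lambda_j^{1/2}}{\max(\lambda_j,\lambda_k)}\,\eta_ja_j=2^{-m|j-k|}\eta_ja_j.
\]
Inserting these bounds in \eqref{Mjk} proves \eqref{conv}.

\smallskip
{\it Step 2.} We show that $a_k\lesssim2^{-sk}$ for $k\ge0$ and every $s<m$.

By Lemma \ref{fredholm}(i), $g\in L^{r,2}$ for some $r\in J$ with $-1<\kappa(r)<0$. Theorem \ref{free}(iii) gives $a_k^2=\int_{I_k}t^{-2}\rho_g(t)\,dt\lesssim\lambda_k^{-1-\kappa(r)}$. Thus $a_k\lesssim2^{\theta k}$ for some $0<\theta<m$.

Let $\theta<s<m$. Choose $k_0\ge0$ so large that the positive operator
\[
(\mathcal Kb)_k=C\sum_{j\ge k_0}\eta_j2^{-m|j-k|}b_j,\qquad k\ge k_0,
\]
has norm at most $1/2$ for both of the norms $\sup_{k\ge k_0}2^{\pm sk}|b_k|$. Since $a_j\lesssim2^{mj}$, the terms $j<k_0$ in \eqref{conv} contribute at most $c_k:=C'2^{-mk}$. So $a\le c+\mathcal Ka$ for $k\ge k_0$, and by iteration
\[
a\le\sum_{l<L}\mathcal K^lc+\mathcal K^La.
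\]
The last term tends to zero termwise as $L\to\infty$, because $\sup2^{-sk}a_k<\infty$. The sum is $O(2^{-sk})$ uniformly in $L$. This proves the claim.

By Lemma \ref{equiv}, we now have $\cN\subset L^{r,2}$ for all $r\in J$ with $r>r_0$. Fix such an $r$ and put $\kappa=\kappa(r)\in(0,1)$. Then $\cN=\Ker H$, and $P_{pp}$ has finite rank by Lemma \ref{spectrum}(ii). Moreover, by \eqref{low} and density, there is $j_0$ such that
\begin{equation}\label{imag}
\|(1-P_0)R(i\lambda_j)f\|_{L^2}\lesssim\lambda_j^{-(1+\kappa)/2}\|f\|_{L^{r,2}},\qquad j\ge j_0,\quad f\in L^{r,2}.
\end{equation}

\smallskip
{\it Step 3.} We reach the exponent $s=m$. Since $\cS_0$ is dense in $L^2$ and $P_{pp}$ has finite rank, there is $\phi\in\cS_0$ with $P_{pp}\phi=u$. By \eqref{central} and Lemma \ref{Katolemma}, $\|E(I)\Pac\phi\|_{L^2}\lesssim|I|^{1/2}$ for all intervals $I$.

Let $k>j_0$ be so large that $\hat\phi=0$ on $|\xi|\le2^{-k}$. We may assume $a_k\ne0$, and we put $w=u_k/a_k$. Then $\la\phi,w\ra=0$, so $a_k=\la u,w\ra=-\la\Pac\phi,w\ra$. As $\Pac=\Pac E((0,\infty))$, this gives
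\begin{equation}\label{three}
a_k\lesssim\lambda_k^{1/2}+\sum_{j_0\le j<k}\lambda_j^{1/2}\|E(I_j)w\|_{L^2}+\|E((\lambda_{j_0},\infty))w\|_{L^2}.
\end{equation}
The last term is $\lesssim\|Hw\|_{\cH^{-m}}\lesssim\|w\|_{\dH^m}\lesssim\lambda_k^{1/2}$.

For the sum, note that $\|H_0w\|_{L^2}\le\lambda_k$. Also, by the inequalities of H\"older and Bernstein,
\[
\|Vw\|_{L^{r,2}}\lesssim\|w\|_{L^{r^\sharp,2}}\lesssim2^{-kn(1/2-1/r^\sharp)}=\lambda_k^{(1+\kappa)/2}.
\]
The function $(t-i\lambda_j)/t$ is bounded on $I_j$, uniformly in $j$. Hence \eqref{imag} gives, for $j_0\le j<k$,
\[
\|E(I_j)w\|_{L^2}\lesssim\|(1-P_0)R(i\lambda_j)(H_0w+Vw)\|_{L^2}\lesssim\frac{\lambda_k}{\lambda_j}+\Big(\frac{\lambda_k}{\lambda_j}\Big)^{\frac{1+\kappa}2}\lesssim\Big(\frac{\lambda_k}{\lambda_j}\Big)^{\frac{1+\kappa}2}.
\]
The sum in \eqref{three} is therefore $\lesssim\lambda_k^{1/2}\sum_{j<k}(\lambda_k/\lambda_j)^{\kappa/2}\lesssim\lambda_k^{1/2}$. We conclude that $a_k\lesssim2^{-mk}$, which proves (i).

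\smallskip
{\it Step 4.} Assume the hypothesis of (ii). Taking imaginary parts gives the hypothesis of (i). So $\cN=\Ker H$ and $P_{pp}$ has finite rank. Let $\phi\in\cT$. Letting $z$ tend first to a negative number and then to zero along the negative axis, we obtain
\[
\int_0^\infty t^{-1}\,d\la E(t)\Pac\phi,\phi\ra<\infty.
\]
The eigenfunctions $\psi_l$ with nonzero eigenvalues $\mu_l$ lie in $X\subset\dH^{-m}$. Hence for $w\in\cH^m$,
\[
\la H\Pac w,w\ra=\la Hw,w\ra-\sum_l\mu_l|\la w,\psi_l\ra|^2\lesssim\|w\|_{\dH^m}^2.
\]
The Cauchy--Schwarz inequality now gives $|\la\Pac\phi,w\ra|\le C_\phi\|w\|_{\dH^m}$, that is, $\Pac\phi\in\dH^{-m}$. Therefore
\[
P_0\phi=\phi-\Pac\phi-\sum_l\la\phi,\psi_l\ra\psi_l\in\dH^{-m}.
\]
Since $\cT$ separates $\cN$, we have $P_0\cT=\cN$. Thus $\cN\subset\dH^{-m}$, and \eqref{S} follows from Lemma \ref{equiv} with $s=m$ and $\sigma=2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
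Both $\cS_0$ and $C_0^\infty$ separate $\cN$. Every $\phi\in\cS_0$ has the form $G_\gamma^*h$ with $h\in L^2$: take $h=|x|^{m-\gamma}|D|^{-\gamma}\phi$, or $h=\la x\ra^{1/2+\epsilon}|D|^{-\gamma}\phi$ if $\gamma=m-1/2$.

Consequently \eqref{kato} for a single $\gamma$ implies
\[
\int_\R|\la e^{itH}\Pac\psi_0,\phi\ra|^2dt\le C_\phi\|\psi_0\|_{L^2}^2
\]
for all $\phi\in\cS_0$. So does \eqref{end1}, and statement (iv) of Theorem \ref{thm1} gives the same bound for all $\phi\in C_0^\infty$. In each case \eqref{W} follows from Lemma \ref{Katolemma} with $T=\la\cdot,\Pac\phi\ra$ and Theorem \ref{necessity}(i).

Similarly, each of \eqref{KRS} and \eqref{super} implies the hypothesis of Theorem \ref{necessity}(ii) with $\cT=\cS_0$. Suppose finally that \eqref{inhom} or \eqref{end2} holds. Let $\phi\in\cS_0$, use the forcing term $\beta(t)\phi$ with $\beta\in C_0^\infty(0,\infty)$, and pair the solution with $\phi$. We find that convolution with $k(t)=\one_{t>0}\la e^{itH}\Pac\phi,\phi\ra$ is bounded on $L^2(0,\infty)$. Testing this operator on $e^{-\bar at}$ with $\Re a>0$ shows that its norm dominates
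\[
\Big|\int_0^\infty e^{-at}k(t)\,dt\Big|=|\la\Pac R(-ia)\phi,\phi\ra|.
\]
This gives the hypothesis of Theorem \ref{necessity}(ii) in $\C^-$, and by conjugation in $\C^+$.
\end{proof}

\subsection{The proof of Corollary \ref{cor}}
(i) The inequality $n>6m$ means $r_0>n/(n-2m)$. By the inequalities of H\"older and Hardy--Littlewood--Sobolev, $H_0^{-1}V$ is then bounded on both $X$ and $X^*$, with norm $\lesssim\|V\|_{L^{n/2m,\infty}}$. Write $V=V_1+V_2$ with $V_1\in C_0^\infty$ and $V_2$ small. For $u\in\cN$ we have $V_1u\in L^1\cap L^2$, so
\[
(1+H_0^{-1}V_2)u=-H_0^{-1}V_1u\in X\cap X^*.
\]
The Neumann series shows that $u\in X$. By Lemma \ref{equiv}, this is \eqref{S}.

(ii) We may assume $s=2m+\nu$ with $\nu\in(0,1)$ irrational. Let $\Phi=c|x|^{2m-n}$ be the fundamental solution of $H_0$. If $|f|\lesssim\la x\ra^{-b}$ with $b>2m$ and $b\notin\Z$, then for $|x|\ge1$
\begin{equation}\label{multipole}
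\Phi*f=\sum_{0\le k<b-n}h_k+O(|x|^{2m-b}),\qquad h_k=\sum_{|\alpha|=k}\frac{(-1)^k}{\alpha!}\Big(\int y^\alpha f\,dy\Big)\partial^\alpha\Phi.
\end{equation}
Indeed, the region $|y|>|x|/2$ contributes $O(|x|^{2m-b})$ to the convolution and to each $h_k$. On $|y|\le|x|/2$, expand $\Phi(x-y)$ by Taylor's formula. The remainder is $O(|x|^{2m-n-K}|y|^K)$, where $K$ is the least nonnegative integer exceeding $b-n$, and it also contributes $O(|x|^{2m-b})$.

The function $h_k$ is homogeneous of degree $2m-n-k$. It has the form $Q(D)\Phi$, with $Q$ a homogeneous polynomial of degree $k$. If it vanishes on $\R^n\setminus\{0\}$, then $Q(\xi)|\xi|^{-2m}$ is a polynomial. So for $k<2m$, we have $h_k\equiv0$ exactly when all moments of $f$ of order $k$ vanish.

Let $u\in\cN$ and $f=Vu$, so that $u=-\Phi*f$. Iterating $u=(H_0+1)^{-1}(1-V)u$ with Young's inequality shows that $u$ is bounded. Thus \eqref{multipole} applies with $b=2m+\nu$. Whenever all the $h_k$ in \eqref{multipole} vanish, we get $|u|\lesssim\la x\ra^{2m-b}$ and may replace $b$ by $b+\nu$. By induction, if $k\le2m$ and the moments of order less than $k$ vanish, then those of order $k$ converge absolutely and
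\[
u=-h_k+o(|x|^{2m-n-k}).
\]
If all moments of order less than $2m$ vanish, then $u=O(|x|^{-n})$ and $|x|^mu\in L^2$. Otherwise, let $k<2m$ be the lowest order of a nonzero moment. Then $2^{jm}\|u\|_{L^2(\Omega_j)}\sim2^{j(3m-n/2-k)}$ for large $j$. This sequence is bounded exactly when $k\ge3m-n/2$, and square summable exactly when $k>3m-n/2$. Since $3m-n/2<2m$, the assertion follows.\qed

\section{The proofs of Theorem \ref{free} and Lemma \ref{equiv}}\label{s6}

\subsection{The proof of Theorem \ref{free}}
Let $B^*$ be the Agmon--H\"ormander space with norm $\sup_{R\ge1}R^{-1/2}\|u\|_{L^2(|x|\le R)}$, and let $B$ be its predual. We use the bound
\begin{equation}\label{ISbound}
\sup_{1/2\le\Re\zeta\le2,\ 0<|\Im\zeta|\le1}\|(-\Delta-\zeta)^{-1}\|_{L^{r_*}+B\to L^{r_*'}\cap B^*}<\infty.
\end{equation}
It is contained in \cite[Theorem 1.1]{IS}, and it combines estimates of Agmon--H\"ormander \cite{Hor}, Kenig--Ruiz--Sogge \cite{KRS} and Ruiz--Vega \cite{RV}.

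\smallskip
{\it Proof of {\rm(i)} and {\rm(ii)}.} We have $G_{m-1/2}=\sum_{j\ge0}2^{-j\epsilon}b_j(x)L_{2^j}$ with uniformly bounded functions $b_j$, so this operator need not be considered. The remaining family of estimates is invariant under dilations. Hence we may assume $z=e^{i\theta}$ with $0<|\theta|\le\pi$. Choose real $\chi,\tilde\chi\in C_0^\infty(\R^n\setminus\{0\})$ with $\chi=1$ near the unit sphere and $\tilde\chi\chi=\chi$. Write
\[
R_0(z)=\tilde\chi(D)\,[\chi(D)R_0(z)]\,\tilde\chi(D)+(1-\chi(D))R_0(z)=:R_1+R_2.
\]

The symbol of $R_2$ is smooth and of order $-2m$, uniformly in $z$. So $R_2$ maps $L^r$ to $L^q$ for $r\le q\le r^\sharp$, and $\dH^{-m}$ to $\dH^m$. By Hardy's inequality, $G_\gamma$ and $L_R$ are bounded from $\dH^m$ to $L^2$, uniformly in $R$. This disposes of $R_2$.

Next, $\chi(D)R_0(z)$ is uniformly bounded from $L^{r_*}+B$ to $L^{r_*'}\cap B^*$. For $|\theta|>\pi/3$ this is clear, as the symbol stays in a bounded subset of $C_0^\infty$. For $|\theta|\le\pi/3$, put $\zeta=e^{i\theta/m}$ and factor
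\[
|\xi|^{2m}-z=(|\xi|^2-\zeta)Q_\zeta(\xi),\qquad Q_\zeta(\xi)=\sum_{j=0}^{m-1}|\xi|^{2j}\zeta^{m-1-j}.
\]
Here $\Re Q_\zeta\ge1/2$, so $\chi/Q_\zeta$ stays in a bounded subset of $C_0^\infty$ and \eqref{ISbound} applies.

By Young's inequality, $\tilde\chi(D)$ maps $L^r$ and $X$ to $L^{r_*}$, and it maps $L^{r_*'}$ to $L^q$ and $X^*$. Since $|D|^\gamma\tilde\chi(D)$ has a Schwartz kernel,
\[
\||D|^\gamma\tilde\chi(D)u\|_{L^2(|x|\le R)}\lesssim\min(R^{n/2},R^{1/2})\|u\|_{B^*},\qquad R>0.
\]
Hence $L_R\tilde\chi(D)$ is uniformly bounded from $B^*$ to $L^2$. So is $G_\gamma\tilde\chi(D)$, by a dyadic sum which converges because $1/2<m-\gamma<n/2$. By duality, $\tilde\chi(D)A^*$ is bounded from $L^2$ to $B$. These facts give the required bounds for $R_1$.

We have proved (ii), and (i) for Lebesgue spaces. Real interpolation along lines of constant $1/r-1/q$ gives (i) for Lorentz spaces.

\smallskip
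{\it Proof of {\rm(iii)}.} Since $L^{r,\infty}\subset L^1+L^{r_*}$, the Stein--Tomas inequality $\|\hat g\|_{L^2(S^{n-1})}\lesssim\|g\|_{L^{r_*}}$ gives the case $t=1$. Scaling gives the general case. The bound \eqref{freeIm} follows from $\int_\R|\Im z||t-z|^{-2}dt=\pi$.

\smallskip
{\it Proof of {\rm(iv)}.} By \eqref{disp} and $n>2m$,
\[
\int_\R\|e^{itH_0}\phi\|_{L^\infty}dt\lesssim\sum_{k\in\Z}2^{k(n-2m)}\|\Delta_k\phi\|_{L^1}<\infty.
\]
So $R_0(z)\phi=\pm i\int_0^\infty e^{\mp it(H_0-z)}\phi\,dt$ is continuous on $\overline{\C^\pm}$ with values in $L^\infty$. By (i) it is bounded in $L^{q_1,2}$ for some $q_1\in J'$ with $q_1<q$. Interpolation gives continuity in $L^{q,1}$. The value at $0$ is found by letting $z\to0$ along the imaginary axis and using dominated convergence on the Fourier side.\qed

\subsection{The proof of Lemma \ref{equiv}}
(a)$\Rightarrow$(b). Note that $u\in L^2_{\rm loc}$. For $\sigma=2$, use H\"older's inequality and $\la x\ra^{-s}\in L^{n/s,\infty}$. For $\sigma=\infty$, we have $|\{|u|>\tau\}|\lesssim R^n+\tau^{-2}R^{-2s}$ for all $R>0$, and we choose $R^{n+2s}=\tau^{-2}$.

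(b)$\Rightarrow$(c). For $\sigma=2$, this is the embedding $L^{r,2}\subset\dH^{-s}$. For $\sigma=\infty$, it is Bernstein's inequality $\|u_k\|_{L^2}\lesssim2^{-ks}\|u\|_{L^{r,\infty}}$.

(c)$\Rightarrow$(a). Only this implication uses the equation. Put $w(x)=u(2^jx)$ and $V_j(x)=2^{2mj}V(2^jx)$, so that $H_0w+V_jw=0$. For $0\le t\le1/2$ let $U_t=\{1-t<|x|<2+t\}$, and fix $\chi\in C_0^\infty$ equal to $1$ on $U_{1/2}$. We claim that for all large $j$,
\begin{equation}\label{interior}
\|w\|_{\cH^m(U_0)}\lesssim\|\chi w\|_{\cH^{-2m}}.
\end{equation}

Let $\varphi(t)=\|w\|_{\cH^m(U_t)}$, $0\le t<t'\le1/2$ and $d=t'-t$. Choose $\zeta,\tilde\zeta\in C_0^\infty(U_{t'})$ with $\zeta=1$ on $U_t$ and $\tilde\zeta=1$ near $\supp\zeta$, whose derivatives of order $l$ are $O(d^{-l})$. Then
\[
H_0(\zeta w)=-V_j\zeta w+[H_0,\zeta]\tilde\zeta w.
\]
The commutator has order $2m-1$ and maps $\cH^{m-1}$ to $\cH^{-m}$ with norm $O(d^{-3m})$. Pair the equation with $\zeta w$. By \eqref{V}, $\|V_j\|_{L^{n/2m,\infty}(U_{1/2})}\to0$ as $j\to\infty$, so the potential term can be absorbed for large $j$. Poincar\'e's inequality and interpolation then give
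\[
\varphi(t)\lesssim d^{-3m}\|\tilde\zeta w\|_{\cH^{m-1}}\lesssim d^{-3m}\|\tilde\zeta w\|_{\cH^m}^{1-\frac1{3m}}\|\tilde\zeta w\|_{\cH^{-2m}}^{\frac1{3m}}.
\]
Here $\|\tilde\zeta w\|_{\cH^m}\lesssim d^{-m}\varphi(t')$ and $\|\tilde\zeta w\|_{\cH^{-2m}}\lesssim d^{-2m}\|\chi w\|_{\cH^{-2m}}$. By Young's inequality,
\[
\varphi(t)\le\tfrac12\varphi(t')+Cd^{-N}\|\chi w\|_{\cH^{-2m}}
\]
for some $N=N(m)$. Iterate along $t_l=(1-\tau^l)/2$, where $0<\tau<1$ and $\tau^{-N}<2$. Since $\varphi(1/2)<\infty$, we obtain \eqref{interior}.

The function $u_k(2^j\cdot)$ has frequency about $2^{j-k}$ and $L^2$ norm $2^{-jn/2}\|u_k\|_{L^2}$. Inserting $u=\sum_ku_k$ in the right side of \eqref{interior}, we find for large $j$ that
\[
2^{js}\|u\|_{L^2(\Omega_j)}\lesssim\sum_{k\in\Z}2^{s(j-k)}\min\big(1,2^{-2m(j-k)}\big)\,2^{ks}\|u_k\|_{L^2}.
\]
The convolution kernel is summable because $0<s<2m$. For $k<0$ we have $2^{ks}\|u_k\|_{L^2}\lesssim2^{k(s+m)}$. Hence (c) implies (a).\qed

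\end{document}
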